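# Bases of Bethe Vectors without Separation Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a base of generalized Bethe vectors in the irreducible module associated with a tensor product of highest weight $\mathfrak{sl}_2$-modules, for arbitrary weights, inhomogeneities and twist. For the homogeneous chain of any spin we prove that ordinary Bethe vectors form a base for all but finitely many twists. Both results have $U_q(\mathfrak{sl}_2)$ versions. We also show that singular solutions, multiple roots and Jordan blocks can survive at generic twist in an irreducible tensor product.

## Introduction

The algebraic Bethe ansatz assigns an eigenvector of the transfer-matrix of a spin chain to a solution of a system of algebraic equations, see [KBI]. Tarasov and Varchenko [TV] proved that for $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$ these Bethe vectors form a base if the twist $\kappa$ is generic and the inhomogeneities $z_1,\dots,z_n$ are well separated. The second hypothesis excludes the homogeneous chain. The homogeneous XXZ chain of spin $1/2$ was treated in [KMST]. Tarasov [T2] restated the theorem for arbitrary spins and conjectured that it remains true for $z_1=\dots=z_n$.

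Later work replaced the Bethe equations by Baxter's difference equation or by a Wronskian relation. For $\kappa=1$, Mukhin, Tarasov and Varchenko [MTV1] identified the Bethe algebra of a universal highest weight module with an algebra of functions on solutions of Baxter's equation, under a nonresonance condition. Tarasov [T3] described the spectrum at $\kappa=1$ for all finite-dimensional spins and all inhomogeneities. Products of vector representations are treated in [MTV2], [CLV] and, in the XXZ case, in [RTV]. Cyclicity and simplicity of the spectrum for disjoint strings are studied in [M]. These results do not say that the eigenvectors are ordinary Bethe vectors.

In this paper we prove three results.

First, we remove both hypotheses of [TV], at the price of allowing derivatives of the Bethe vector (Theorems 1.2 and 3.1). The root subspace attached to a solution of Baxter's equation is the principal ideal generated by an explicit resultant in the local algebra of that solution. The highest weights are arbitrary complex numbers.

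Second, we show that for the homogeneous chain of any spin no derivatives are needed: ordinary Bethe vectors form a base for all but finitely many $\kappa$ (Theorems 2.1 and 3.2). In the XXZ case this holds for all $q>0$, and also for all but finitely many complex $q$.

Third, we disprove the most natural extension of [TV], in which separation is replaced by irreducibility of the tensor product. It fails in three different ways (Theorem 4.1). In particular, the conjecture of [T2] is false if unequal spins are allowed.

Some questions remain open. For homogeneous chains of spin $s\ge2$ we do not exclude multiple Bethe roots at $2s-1$ specific points. For higher spin we do not treat the finitely many exceptional $q$. For $U_q(\mathfrak{sl}_2)$ we do not treat nonisolated solutions, which occur at roots of unity and at certain resonant twists. Finally, we do not know whether a Jordan block can persist for all $\kappa$ in a finite-dimensional irreducible module in the $\mathfrak{sl}_2$ case.

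Section 1 contains the general theorem for $\mathfrak{sl}_2$, and Section 2 deals with ordinary Bethe vectors. Section 3 gives the $U_q(\mathfrak{sl}_2)$ versions. The counterexamples are in Section 4.

## 1. Bases of generalized Bethe vectors in $\mathfrak{sl}_2$-modules

Let $e,f,h$ generate $\mathfrak{sl}_2$, with $[h,e]=e$, $[h,f]=-f$, $[e,f]=2h$. Fix complex numbers $\Lambda_1,\dots,\Lambda_n$, $z_1,\dots,z_n$, $\kappa$ and an integer $\ell\ge0$. Let $V_m$ be the irreducible module with highest weight $\Lambda_m$ and highest vector $v_m$. Put $V=V_1\otimes\dots\otimes V_n$, $v=v_1\otimes\dots\otimes v_n$ and $\Lambda=\sum\Lambda_m$. Let $V_{[\ell]}$ be the subspace of weight $\Lambda-\ell$. Define

$$\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}=\prod_{m=1}^n\begin{pmatrix}u-z_m+h_m&f_m\\ e_m&u-z_m-h_m\end{pmatrix},\qquad \mathcal T(u)=A(u)+\kappa D(u),$$

$$a(u)=\prod_m(u-z_m+\Lambda_m),\qquad d(u)=\prod_m(u-z_m-\Lambda_m).$$

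The coefficients of $\mathcal T(u)$ commute, as do those of $B(u)$ and those of $C(u)$. Eigenvalues and root subspaces of $\mathcal T(u)$ always mean joint ones.

Let $\mathcal A$ be the algebra generated by the coefficients of $A,B,C,D$. Let $L$ be the irreducible quotient of $\mathcal Av$, with weight subspaces $L_{[\ell]}$. We call $V$ *irreducible* if it is irreducible over $\mathcal A$. In that case $L=V$.

The Bethe equations are

$$F_j(t):=a(t_j)\prod_{k\ne j}(t_j-t_k-1)-\kappa\,d(t_j)\prod_{k\ne j}(t_j-t_k+1)=0,\qquad j=1,\dots,\ell. \tag{1.1}$$

Set $w(t)=B(t_1)\cdots B(t_\ell)v$. The numbers $z_m$ are *well separated* if the points $z_m-\Lambda_m+k$, $0\le k<\dim V_m-1$, and $z_m+\Lambda_m$ are all distinct.

**(1.1) Theorem** [TV, Theorem 1.2]. *Let the $z_m$ be well separated and $\kappa$ generic. Up to permutations, system (1.1) has exactly $\dim V_{[\ell]}$ solutions with distinct coordinates and with all $a(t_j)$, $d(t_j)$, $t_j-t_k-1$ nonzero. They are nondegenerate, and the vectors $w(t)$ form a base of $V_{[\ell]}$.*

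We shall use Baxter's equation

$$\tau(u)Q(u)=a(u)Q(u-1)+\kappa\,d(u)Q(u+1). \tag{1.2}$$

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$, and let $K_\tau\subset\mathcal P_\ell$ be the space of solutions to (1.2). On $V_{[\ell]}$ the two leading terms of $\mathcal T(u)$ form the scalar polynomial

$$\tau_0(u)=(1+\kappa)u^n+\Big((1-\kappa)(\Lambda-\ell)-(1+\kappa)\sum z_m\Big)u^{n-1}.$$

Put $\Delta Q=a(u)Q(u-1)+\kappa\,d(u)Q(u+1)-\tau_0Q$. If $Q$ is monic of degree $k$, the leading term of $\Delta Q$ is

$$(1-\kappa)(\ell-k)\,u^{k+n-1}, \tag{1.3}$$

possibly zero. So $\Delta$ maps $\mathcal P_\ell$ to $\mathcal P_{\ell+n-2}$.

For $\tau=\tau_0+\theta$ with $\theta\in\mathcal P_{n-2}$, equation (1.2) reads $\Delta Q=\theta Q$. These are $\ell+n-1$ equations on the variety $\mathbb P(\mathcal P_\ell)\times\mathcal P_{n-2}$, which has dimension $\ell+n-1$. Let $X$ be the scheme they define. From now on a *solution* is a point of $X$. It is determined by $Q$. By (1.3), $\deg Q=\ell$ unless $\kappa=1$. For $Q=\prod(u-t_j)$ with distinct roots, the equations are equivalent to (1.1).

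For $Q=\prod_{j=1}^\ell(\alpha_ju-\beta_j)$ put

$$w(Q)=\prod_j\alpha_j^{n-1}B(\beta_j/\alpha_j)\cdot v,\qquad \rho(Q)=\prod_j\alpha_j^{n}\,d(\beta_j/\alpha_j).$$

These are homogeneous polynomial functions on $\mathcal P_\ell$ of degrees $n-1$ and $n$. For monic $Q$ of degree $\ell$ they equal $w(t)$ and $\prod d(t_j)$.

A solution is *admissible* if $\rho(Q)\ne0$, *offdiagonal* if $Q$ has simple roots, and *nondegenerate* if it is a simple point of $X$.

*Remark.* Let $\kappa\neq0$ and let $Q$ be admissible. Then $Q$ has no common root with $a$, and no two of its roots differ by $1$. Indeed, if $Q(t)=0=a(t)Q(t-1)$, then (1.2) gives $Q(t+1)=0$, then $Q(t+2)=0$, and so on. So our notion of admissibility agrees with that of [TV].

Let $x=(Q,\theta)$ be an isolated solution. Normalize a nonzero coefficient of $Q$ to be $1$. In this chart, with coordinates $y$, let $E_1,\dots,E_N$ be the equations of $X$, where $N=\ell+n-1$. Let $J$ be their Jacobian, $\mathcal O$ the local algebra of $X$ at $x$, and $\mu=\dim\mathcal O$. Consider the Grothendieck residue

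$$\operatorname{Res}g=(2\pi i)^{-N}\oint\frac{g\,dy}{E_1\cdots E_N}.$$

We use the following standard facts, see [GH, Ch. 5] and [AGV, §5].

- The form $\operatorname{Res}(gg')$ on $\mathcal O$ is nondegenerate.
- The element $J$ spans the unique minimal nonzero ideal of $\mathcal O$, and $\operatorname{Res}(Jg)=\mu\,g(x)$.
- Under a small deformation of the equations, $x$ splits into $\mu$ zeros counted with multiplicities, and the integral varies holomorphically. If these zeros are simple, the integral is the sum of the values of $g/J$ at them.

For $g\in\mathcal O$ define the *generalized Bethe vector*

$$W(g)=\operatorname{Res}(g\,w).$$

It is a linear combination of $w$ and its derivatives at $Q$.

**(1.2) Theorem.** *Let $\Lambda_m$, $z_m$ and $\kappa$ be arbitrary.*

a) *If $\tau$ is an eigenvalue of $\mathcal T(u)$ in $V_{[\ell]}$, then $K_\tau\ne0$.*

b) *Let $K_\tau=\mathbb CQ$. Then the solution $Q$ is isolated, and $W$ induces an isomorphism of $\mathcal O/\operatorname{Ann}\rho\cong\rho\,\mathcal O$ onto the root subspace of $\tau$ in $L_{[\ell]}$. It identifies multiplication by $\tau_0+\theta$ with $\mathcal T(u)$.*

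c) *Under the same assumption, $\tau$ occurs in $L_{[\ell]}$ if and only if $\rho\ne0$ in $\mathcal O$. The eigenspace is then the line spanned by $W(g)$, where $\rho g=J$. If $Q$ is admissible, this line is spanned by $w(Q)$, and $\tau$ has multiplicity $\mu$.*

d) *We have $\dim K_\tau\le1$ for all $\tau$, unless $\kappa=1$, $\dim L<\infty$ and $\ell\ge\Lambda+1$. In that case $L_{[\ell]}$ is zero, or $(\sum f_m)^{2\ell-2\Lambda}$ is an isomorphism $L_{[2\Lambda-\ell]}\to L_{[\ell]}$ commuting with $\mathcal T(u)$.*

Thus generalized Bethe vectors form a base of $L$ for all values of the parameters.

*Remark.* The universal module, the scheme of solutions and the use of the residue come from [MTV1]. For finite-dimensional $L$, the fact that eigenspaces are lines can also be deduced from [MTV2]. The new points are the absence of conditions on the parameters and the description of $L$ by the single element $\rho$. In particular, claim c) decides which singular solutions are "physical" in the sense of [HNS].

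The strategy of the proof is to write the norm formula for Bethe vectors as a residue, which survives any degeneration of the parameters. Call $p=(\Lambda_m,z_m,\kappa)$ *general* if no $2\Lambda_m$ is an integer, $\kappa\ne0,1$, and Theorem 1.1 applies. General $p$ are dense.

**(1.3) Lemma.** *A solution is isolated if and only if $\dim K_\tau=1$. For general $p$, the scheme $X$ consists of the solutions in Theorem 1.1, and all of them are simple.*

*Proof.* The homogenized system $c\,\Delta Q=\theta Q$ on $\mathbb P^\ell\times\mathbb P^{n-1}$ has no solutions with $c=0$. So $X$ is projective, and its image in the affine space $\mathcal P_{n-2}$ is finite. The fibres are the spaces $\mathbb P(K_\tau)$, which proves the first claim.

For general $p$ all solutions have degree $\ell$, so $X$ is finite. By Bézout's theorem it has $\binom{\ell+n-1}{\ell}$ points counted with multiplicities. Theorem 1.1 provides that many distinct points. ∎

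Let $M$ be the space of homogeneous polynomials of degree $\ell$ in indeterminates $b_0,\dots,b_{n-1}$. Define $\tilde w(Q)\in M$ in the same way as $w(Q)$, with $B(u)$ replaced by $\sum b_iu^i$ and $v$ by $1$. Then $\tilde w(Q)\neq0$ for $Q\ne0$. A linear map on $M$ is the same thing as a symmetric polynomial in $t_1,\dots,t_\ell$ of degree less than $n$ in each variable, namely its value on $\tilde w(t)$.

Let $\pi:M\to V_{[\ell]}$ send $\tilde w(t)$ to $w(t)$. It is bijective for general $p$.

**(1.4) Lemma.** *There are commuting operators $\tilde{\mathcal T}(u)$ on $M$, polynomial in $p$, such that $\pi\tilde{\mathcal T}(u)=\mathcal T(u)\pi$.*

*Proof.* Let $\tau(u,t)$ be the rational function defined by (1.2) for $Q=\prod(u-t_j)$. The basic formula of the algebraic Bethe ansatz [KBI] is

$$\mathcal T(u)w(t)=\tau(u,t)\,w(t)-\sum_j\frac{\operatorname{res}_{u'=t_j}\tau(u',t)}{u-t_j}\;w(t_1,\dots,t_{j-1},u,t_{j+1},\dots,t_\ell). \tag{1.4}$$

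Replace $w$ by $\tilde w$ on the right. The result is polynomial in $p$. For general $p$ it equals $\pi^{-1}\mathcal T(u)\pi\,\tilde w(t)$, so it is a symmetric polynomial in $t$ of degree less than $n$ in each variable. By density this holds for all $p$, and the expression defines $\tilde{\mathcal T}(u)$. Commutativity also follows by density. ∎

Let $v^*$ be the coefficient of $v$ in the weight decomposition. Define a bilinear form on $M$, polynomial in $p$, by

$$S(\tilde w(t'),\tilde w(t))=\langle v^*,C(t'_1)\cdots C(t'_\ell)\,w(t)\rangle .$$

By the commutation relations, $\mathcal Av$ is spanned by products of $B$'s applied to $v$, and $v^*\mathcal A$ is spanned by products of $C$'s applied to $v^*$. Hence $L_{[\ell]}=M/\operatorname{rad}S$.

For general $p$, the vectors $\tilde w(Q)$ of distinct solutions are orthogonal, and the Gaudin–Korepin formula [Ko], [KBI] states that

$$S(\tilde w(t),\tilde w(t))=\pm\prod_jd(t_j)\prod_{j<k}(t_j-t_k)^{-2}\,\det\big(\partial F_j/\partial t_k\big). \tag{1.5}$$

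The sign is constant. Orthogonality and density show that $\tilde{\mathcal T}(u)$ is symmetric with respect to $S$ for all $p$.

**(1.5) Lemma.** *For general $p$ and in any chart, every solution satisfies $S(\tilde w(Q),\tilde w(Q))=\pm\rho(Q)J(Q)$, with a sign depending only on the chart.*

*Proof.* Complete $Q$ to a base $Q,\xi_1,\dots,\xi_\ell$ of $\mathcal P_\ell$ with determinant $1$. In every chart, the Jacobian is

$$\pm\det\big((\Delta-\theta)\xi_1,\dots,(\Delta-\theta)\xi_\ell,\ Q,uQ,\dots,u^{n-2}Q\big).$$

This expression does not depend on the $\xi_k$ and is homogeneous of degree $n-2$ in $Q$. So both sides of the claim have degree $2n-2$, and we may take $Q$ monic.

Then $\pm J$ is the determinant of the map $\xi\mapsto(\Delta-\theta)\xi \bmod Q$ on $\mathcal P_{\ell-1}$. Compute it using the base $\partial Q/\partial t_k$ in the source and evaluation at the points $t_j$ in the target. Each of these two changes of base contributes a Vandermonde determinant.

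We have $(\Delta Q-\theta Q)(t_j)=-F_j(t)$ identically in $t$, and the polynomial $\Delta Q-\theta Q$ vanishes at the solution. So the resulting matrix is $(-\partial F_j/\partial t_k)$. Now apply (1.5). ∎

*Proof of Theorem 1.2.* Let $\hat V$ be the tensor product of the Verma modules. The spectra of $\mathcal T(u)$ in $\hat V_{[\ell]}$ and of $\tilde{\mathcal T}(u)$ in $M$, with multiplicities, are continuous in $p$. For general $p$ both consist of the polynomials $\tau$ of the solutions. Since $V$ is a quotient of $\hat V$ and $\mathbb P(\mathcal P_\ell)$ is compact, claim a) follows.

Let $K_\tau=\mathbb CQ$, and let $x$ be the corresponding solution. By compactness, for nearby parameters every solution with eigenvalue close to $\tau$ is close to $x$. There are $\mu$ such solutions. So $\tau$ has multiplicity $\mu$ both in $\hat V_{[\ell]}$ and in $M$. Denote the root subspace in $M$ by $M_\tau$.

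A tangent vector to $X$ at $x$ with $\delta\theta=0$ has $\delta Q\in K_\tau$, so it is zero in the chart. Hence the coefficients of $\theta$ generate $\mathcal O$.

Put $\tilde W(g)=\operatorname{Res}(g\tilde w)$, so that $W=\pi\tilde W$. For nearby general $p$, this is the sum of $g\tilde w/J$ over $\mu$ simple solutions. Formula (1.4), orthogonality and Lemma 1.5 then give

$$\tilde{\mathcal T}(u)\tilde W(g)=\tilde W\big((\tau_0+\theta)g\big),\qquad S\big(\tilde W(g),\tilde W(g')\big)=\pm\operatorname{Res}(\rho gg'). \tag{1.6}$$

By continuity, these identities hold at the given $p$.

The first identity shows that $\tilde W$ maps $\mathcal O$ into $M_\tau$ and that its kernel is an ideal. This ideal does not contain $J$, because $\tilde W(J)=\mu\,\tilde w(Q)\ne0$. So the kernel is zero, and $\tilde W:\mathcal O\to M_\tau$ is bijective.

Different root subspaces are orthogonal. So the root subspace of $\tau$ in $L_{[\ell]}$ is the quotient of $M_\tau$ by the radical of $S|_{M_\tau}$. By the second identity, this radical is $\tilde W(\operatorname{Ann}\rho)$. This proves claim b).

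The eigenvectors in $\rho\,\mathcal O$ are the elements killed by the maximal ideal of $\mathcal O$. If $\rho\,\mathcal O\ne0$, they form the line $\mathbb CJ$. If $\rho(Q)\ne0$, then $\rho$ is invertible and $W(J/\rho)=\mu\,w(Q)/\rho(Q)$. This proves claim c).

Finally, suppose that $\dim K_\tau\ge2$. Take $Q_1,Q_2\in K_\tau$ of different degrees. Then $\kappa=1$ by (1.3). The polynomial

$$P(u)=Q_1(u)Q_2(u+1)-Q_1(u+1)Q_2(u)$$

is nonzero and has degree at most $2\ell-2$. By (1.2), $a(u)/d(u)=P(u)/P(u-1)$. The existence of such a $P$ is the criterion for $\dim L<\infty$, see [T1], [CP1]. Expanding at infinity gives $\deg P=2\Lambda$, so $\ell\ge\Lambda+1$. The rest of claim d) holds because $\mathcal T(u)$ commutes with $\mathfrak{sl}_2$ for $\kappa=1$. ∎

## 2. Bases of Bethe vectors in $\mathfrak{sl}_2$-modules; homogeneous chains

In this section all $2\Lambda_m$ are positive integers. Say that the $z_m$ are *weakly separated* if

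$$z_m-\Lambda_m+k\ne z_{m'}+\Lambda_{m'}\qquad\text{for all }m,m'\text{ and }0\le k<2\Lambda_m .$$

The *homogeneous chain of spin $s$* has all $\Lambda_m=s$ and all $z_m=0$. It is weakly separated, but not well separated for $n>1$.

**(2.1) Theorem.** *Let the $z_m$ be weakly separated. Assume that either* i) *all $\Lambda_m=1/2$, or* ii) *all $z_m$ have the same real part. Then for all but finitely many $\kappa$:*

a) *There are exactly $\dim V_{[\ell]}$ admissible solutions, and they are nondegenerate.*

b) *Their Bethe vectors $w(t)$ form a base of $V_{[\ell]}$, and the spectrum is simple.*

*In case* i) *these solutions are offdiagonal.*

**(2.2) Theorem.** *Consider the homogeneous chain of spin $s$. For all but finitely many $\kappa$, every multiple root of an admissible solution lies in $\{-s+1,-s+2,\dots,s-1\}$. If $s\le3/2$ or $\ell<2s+2$, there are no multiple roots.*

*Remark.* In case i) weak separation is equivalent to irreducibility of $V$ [T1], [CP1]. It cannot be weakened, since admissible Bethe vectors remain independent in $L$.

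**(2.3) Lemma.** *Let the $z_m$ be weakly separated. Then $L=V$. For all but finitely many $\kappa$, every eigenvalue in $V_{[\ell]}$ comes from an admissible solution. As $\kappa\to0$, admissible solutions accumulate only at the polynomials*

$$Q_\nu=\prod_m\prod_{k=0}^{\nu_m-1}(u-z_m+\Lambda_m-k),\qquad 0\le\nu_m\le2\Lambda_m,\quad\sum\nu_m=\ell .$$

*Proof.* For $\kappa=0$ the operator $\mathcal T(u)=A(u)$ is triangular in the base $f^{\nu_1}v_1\otimes\dots\otimes f^{\nu_n}v_n$. Its eigenvalues are $\prod(u-z_m+\Lambda_m-\nu_m)$, and the corresponding solutions are the $Q_\nu$. Weak separation says that $\rho(Q_\nu)\ne0$.

So each of these eigenvalues has the same multiplicity $\mu$ in $L_{[\ell]}$ as in $\hat V_{[\ell]}$. Hence $\dim L_{[\ell]}\ge\dim V_{[\ell]}$, and $L=V$.

Every admissible solution gives an eigenvalue in $V_{[\ell]}$. For small $\kappa$, the solutions attached to eigenvalues in $V_{[\ell]}$ are close to the $Q_\nu$, and hence admissible. The set of $\kappa\ne1$ for which some eigenvalue has an inadmissible solution is constructible and misses a neighbourhood of $0$. So it is finite. ∎

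**(2.4) Lemma.** *Let all $z_m$ be imaginary and $|\kappa|=1$. Then $\mathcal T(u)^\dagger=(-1)^n\bar\kappa\,\mathcal T(u)$ for imaginary $u$, with respect to a positive Hermitian form on $V$.*

*Proof.* Take the form with $e_m^\dagger=f_m$ and $h_m^\dagger=h_m$. The entrywise adjoint of each factor $T$ of the monodromy matrix is $-\epsilon T\epsilon^{-1}$, where $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Entries of different factors commute. So $A(u)^\dagger=(-1)^nD(u)$, and the claim follows. ∎

*Proof of Theorem 2.1.* It suffices to find one $\kappa$ for which the spectrum is simple. It is then simple for all but finitely many $\kappa$, and claims a), b) follow from Lemma 2.3 and Theorem 1.2 c).

In case ii), translate $u$ to make the $z_m$ imaginary, and take $|\kappa|=1$, $\kappa\ne1$. By Lemma 2.4, $\mathcal T(u)$ is diagonalizable. By Theorem 1.2, its eigenspaces are lines. This use of a Hermitian form follows [MTV1] and [M].

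In case i) we extend the argument of [KMST]. Write $a(u)=\prod_x(u-x)^{n_x}$. Then $d(u)=a(u-1)$, and no two of the points $x$ differ by $1$. Choose integers $0\le\ell_x\le n_x$ with sum $\ell$. Put $\kappa=\varepsilon^{n!}$, and put $t_j=x+\varepsilon^{n!/n_x}y_j$ for $\ell_x$ of the indices $j$.

After division by $\kappa$, system (1.1) at $\varepsilon=0$ becomes $y_j^{n_x}=c_x$, where $c_x\ne0$ does not depend on $j$. Choose $\ell_x$ distinct roots for each $x$ and apply the implicit function theorem. For small $\kappa\ne0$ this gives

$$\sum\prod_x\binom{n_x}{\ell_x}=\binom n\ell$$

distinct solutions, all admissible, offdiagonal and nondegenerate. By Theorem 1.2 they give distinct eigenvalues. Being offdiagonal is a constructible condition, so it persists for all but finitely many $\kappa$. ∎

**(2.5) Lemma.** *The multiple roots of all admissible solutions, for all $\kappa\ne1$, form a finite set.*

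*Proof.* The set is constructible, so it suffices to show that it is bounded. Suppose that $(\kappa_i,Q_i,\tau_i)$ are admissible solutions with multiple roots $x_i\to\infty$. Put $c_i=\max(1,|\kappa_i|)$. The polynomials $\tau_i/c_i$ are eigenvalues of a bounded family of operators, so they are bounded.

Pass to a subsequence such that $(1,\kappa_i)/c_i\to(\alpha,\beta)\ne(0,0)$ and suitable multiples of $Q_i(x_i+y)$ tend to a polynomial $R(y)\ne0$. Then $R$ has a multiple root at $0$. Dividing (1.2) by $c_ix_i^n$ and passing to the limit gives

$$\alpha R(y-1)+\beta R(y+1)=(\alpha+\beta)R(y).$$

Let $k=\deg R\ge2$. The coefficient of $y^{k-1}$ gives $\alpha=\beta$. The coefficient of $y^{k-2}$ then gives $\alpha+\beta=0$, a contradiction. ∎

*Proof of Theorem 2.2.* By Lemma 2.5, we only need to consider a fixed number $x$ which is a multiple root of an admissible solution for all but finitely many $\kappa$.

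Letting $\kappa\to0$, we see that $x$ is a multiple root of some $Q_\nu$. So $n\ge2$ and $x=-s+k$, where $0\le k\le2s-1$ and $\ell\ge2(k+1)$. The substitution $u\to-u$, $\kappa\to\kappa^{-1}$ preserves admissible solutions, so the same holds for $-x$. Hence $|x|\le s-1$ and $\ell\ge2s+2$. It remains to exclude $s=3/2$ and $s=1$.

Let $s=3/2$, so that $x=\pm1/2$. Take $|\kappa|=1$, $\kappa\neq1$. By Lemma 2.4, the polynomial $\overline{Q(-\bar u)}$ satisfies (1.2) with the same $\tau$, so it is proportional to $Q$. Thus both $1/2$ and $-1/2$ are roots of $Q$, which contradicts admissibility.

Let $s=1$, so that $x=0$ and $Q=u^2R$. We remove one zero root and one site, as in the lattice supersymmetry of [H]. Put $k=n-2$. Since $R(\pm1)\ne0$, equation (1.2) gives

$$(u+1)^kR(u-1)+\kappa(u-1)^kR(u+1)=u^2\sigma(u)R(u) \tag{2.1}$$

for some polynomial $\sigma$. Set $Q_\varepsilon=(u-k\varepsilon)R(u+\varepsilon)$. Modulo $\varepsilon^2$ we have

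$$(u\pm1)^{k+1}(u\mp1-k\varepsilon)=(u^2-1-2k\varepsilon u)(u+\varepsilon\pm1)^k .$$

Therefore

$$(u+1)^{k+1}Q_\varepsilon(u-1)+\kappa(u-1)^{k+1}Q_\varepsilon(u+1)=(u^2-1-2k\varepsilon u)(u+\varepsilon)^2\sigma(u+\varepsilon)R(u+\varepsilon).$$

The right side is divisible by $Q_\varepsilon$, because $(u+\varepsilon)^2=(u-k\varepsilon)(u+(k+2)\varepsilon)$ modulo $\varepsilon^2$.

So $uR$ is an admissible solution for the chain of length $n-1$, and $uR'-kR$ is a tangent vector to $X$ at this solution. This vector is nonzero unless $R=u^k$, and in that case (2.1) forces $\kappa=-1$. Hence $uR$ is degenerate for infinitely many $\kappa$, contrary to Theorem 2.1. ∎

## 3. Bases of Bethe vectors in $U_q(\mathfrak{sl}_2)$-modules

Let $q\ne0$, $q^2\ne1$ and $z_m\ne0$. Roots of unity are allowed. The algebra $U_q(\mathfrak{sl}_2)$ has the relations

$$q^heq^{-h}=qe,\qquad q^hfq^{-h}=q^{-1}f,\qquad [e,f]=\frac{q^{2h}-q^{-2h}}{q-q^{-1}}.$$

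Let $V_m$ be the quotient of the Verma module with highest weight $\Lambda_m$ by its maximal proper graded submodule. Here modules are graded by the degree in $f$, and $V_{[\ell]}$ is the component of degree $\ell$. The factors of the monodromy matrix are now

$$\begin{pmatrix}uq^{h_m}-z_mq^{-h_m}&u(q-q^{-1})f_m\\ z_m(q-q^{-1})e_m&uq^{-h_m}-z_mq^{h_m}\end{pmatrix}.$$

On $V_{[\ell]}$ put $\mathcal T(u)=q^{\Lambda+\ell}(A(u)+\kappa D(u))$. Set

$$a(u)=\prod(q^{2\Lambda_m}u-z_m),\qquad d(u)=\prod(u-q^{2\Lambda_m}z_m).$$

Baxter's equation and the Bethe equations become

$$\tau(u)Q(u)=q^{2\ell}a(u)Q(q^{-2}u)+\kappa\,d(u)Q(q^2u), \tag{3.1}$$

$$F_j(t):=a(t_j)\prod_{k\ne j}(t_j-q^2t_k)-\kappa\,d(t_j)\prod_{k\ne j}(q^2t_j-t_k)=0 .$$

Write $\tau=\tau_0+u\theta$ with $\theta\in\mathcal P_{n-2}$ and

$$\tau_0=(q^{2\Lambda}+\kappa q^{2\ell})u^n+(q^{2\ell}+\kappa q^{2\Lambda})\prod(-z_m).$$

Let $u\,\Delta Q$ be the right side of (3.1) minus $\tau_0Q$. Then $\Delta$ again maps $\mathcal P_\ell$ to $\mathcal P_{\ell+n-2}$. Define $L$, $X$, $K_\tau$, $\rho$, $w$ and $W$ as before, using $B(u)/u$ in place of $B(u)$.

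**(3.1) Theorem.** *Claims* a), b), c) *of Theorem 1.2 hold for all $q$, $\Lambda_m$, $z_m$, $\kappa$, with $\tau_0+u\theta$ in place of $\tau_0+\theta$. Moreover, $\dim K_\tau\le1$ for all $\tau$ in each of the following cases:*

1) *$q^{2k}\ne1$ for $1\le k\le\ell$, and $\kappa\ne q^{2(\Lambda-k)}$ for $0\le k<\ell$.*

2) *$q$ is not a root of unity, and either $\dim L=\infty$ or the Drinfeld polynomial of $L$ has degree at least $2\ell$.*

*Proof.* Suppose that a solution has degree $k<\ell$. The leading terms of (3.1) give

$$(q^{2(\ell-k)}-1)(q^{2\Lambda}-\kappa q^{2k})=0.$$

This settles case 1).

In case 2) we may therefore assume $\kappa\ne0$. Two independent solutions give a nonzero polynomial $P=Q_1(u)Q_2(q^2u)-Q_1(q^2u)Q_2(u)$ of degree less than $2\ell$. It satisfies

$$\kappa\,d(u)P(u)=q^{2\ell}a(u)P(q^{-2}u).$$

By [T1], [CP2], the module $L$ is then finite-dimensional. Up to rescaling of $u$, its Drinfeld polynomial is $P$ divided by a power of $u$. This contradicts 2).

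For claims a)–c), include $q$ and the numbers $q^{\Lambda_m}$ among the parameters $p$. Theorem 1.1 holds for $q$ not a root of unity, with the multiplicative form of separation [TV, Theorem 4.2]. Call $p$ general if this theorem applies, the $V_m$ are Verma modules, and condition 1) holds. Such $p$ are dense.

Only three formulae of Section 1 change:

- The $j$-th summand in (1.4) acquires the factor $u/t_j$.
- We have $(\Delta Q)(t_j)=(1-q^2)F_j(t)$.
- The sign in (1.5) is multiplied by $(q-q^{-1})^\ell$ and by a monomial in $q$ and $q^\Lambda$, see [Ko], [KBI].

So the sign in Lemma 1.5 and in (1.6) is replaced by a nowhere vanishing function of $p$. The proof of claims a)–c) is otherwise unchanged. ∎

Now let all $2\Lambda_m$ be positive integers. Weak separation means that $z_mq^{2(k-\Lambda_m)}\ne z_{m'}q^{2\Lambda_{m'}}$ for all $m,m'$ and $0\le k<2\Lambda_m$.

**(3.2) Theorem.** *Assume one of the following:*

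i) *The $z_m$ are weakly separated, all $\Lambda_m=1/2$, and $q$ is arbitrary.*

ii) *The $z_m$ are weakly separated, all $|z_m|=1$, and $q>0$.*

iii) *All $\Lambda_m=s$, all $z_m=1$, and $q$ lies outside a finite set depending on $s,n,\ell$.*

*Then for all but finitely many $\kappa$ the spectrum in $V_{[\ell]}$ is simple, and $V_{[\ell]}$ has a base of Bethe vectors of admissible nondegenerate solutions. These solutions are offdiagonal in case* i)*, and also in case* iii) *if $s\le3/2$ or $\ell<2s+2$.*

*Proof.* In case i), the implicit function argument of Section 2 applies without change. It gives $\binom n\ell$ admissible offdiagonal solutions for small $\kappa\ne0$. They are nondegenerate, hence isolated, so Theorem 3.1 applies to them even at roots of unity. The conclusion is a constructible condition on $\kappa$, so it holds outside a finite set.

Suppose that $q^{2k}\neq1$ for $1\le k\le\max(\ell,2\Lambda_1,\dots,2\Lambda_n)$. Then the last two claims of Lemma 2.3, and the equality $L_{[\ell]}=V_{[\ell]}$, hold with the same proof, for

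$$Q_\nu=\prod_m\prod_{k<\nu_m}\big(u-z_mq^{2(k-\Lambda_m)}\big).$$

So in cases ii) and iii) it remains to find one $\kappa$ with simple spectrum.

In case ii), for $|u|=1$ the entrywise adjoint of the $m$-th factor $T$ is $-(uz_m)^{-1}\epsilon T\epsilon^{-1}$. So $\mathcal T(u)$ is normal for $|\kappa|=1$. For $\kappa\ne1$ on the unit circle, its eigenspaces are lines by Theorem 3.1.

In case iii), the discriminant of $\mathcal T(u)$ on $V_{[\ell]}$ is a Laurent polynomial in $u,\kappa,q^{1/2}$. It is nonzero by case ii). So it vanishes identically in $u,\kappa$ for only finitely many $q$.

Finally, put $t_j=q^{2x_j}$ and let $q\to1$. The Bethe equations, suitably normalized, tend to (1.1). So the nondegenerate offdiagonal solutions given by Theorems 2.1 and 2.2 deform to an open set of pairs $(q,\kappa)$. By constructibility, the last claim holds for all but finitely many $q$. ∎

## 4. Irreducible modules without a base of Bethe vectors

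Singular solutions and multiple roots are known to occur at $\kappa=1$, see [HNS]. The next theorem shows that a generic twist need not remove them, and need not remove Jordan blocks either. So each of the three features allowed in Theorem 1.2 is necessary. "Equal $z_m$" means $z_m=0$ for $\mathfrak{sl}_2$ and $z_m=1$ for $U_q(\mathfrak{sl}_2)$.

**(4.1) Theorem.** *In each of the following cases $V$ is irreducible, but for generic $\kappa$ the Bethe vectors of admissible offdiagonal solutions do not span $V_{[\ell]}$.*

a) *Take the weights $(2,2,1)$, equal $z_m$ and $\ell=5$, for $\mathfrak{sl}_2$ or for any $q$ that is not a root of unity. For generic $\kappa$, some eigenvalue comes from an inadmissible solution.*

b) *For $\mathfrak{sl}_2$, take the weights $(1,1,1,1,\frac12,\frac12)$, $z=(0,0,0,0,\frac{\sqrt5}2,-\frac{\sqrt5}2)$ and $\ell=4$. For generic $\kappa$, some admissible solution has a double root.*

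c) *Take equal $z_m$ and $\ell=2$. Take the weights $(\frac34,\frac34,\frac34,-\frac14)$ for $\mathfrak{sl}_2$, or the weights $(\frac32,\frac32,\frac32,\frac12)$ for $U_q(\mathfrak{sl}_2)$ with $q^2+q^{-2}=-4$. Then $\mathcal T(u)$ is not diagonalizable for any $\kappa$.*

*Proof.* Irreducibility in case b) follows from Lemma 2.3. In the $\mathfrak{sl}_2$ example of c), no root of $a$ differs from a root of $d$ by an integer. So at $\kappa=0$ all solutions are admissible, and $L=V$ as in Lemma 2.3. The remaining modules are products of evaluation modules with nested strings, and these are irreducible [T1], [CP1], [CP2].

For generic $\kappa$, different solutions have different eigenvalues. So it suffices to prove the last sentence in each case.

a) Put $[x]=x$ for $\mathfrak{sl}_2$. For $U_q(\mathfrak{sl}_2)$ put $[x]=(q^x-q^{-x})/(q-q^{-1})$ and $u=q^{2x}$. After monomial factors are removed, (3.1) takes the form (1.2) in the variable $x$, with linear factors $x-c$ replaced by $[x-c]$. Thus

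$$a=[x+2]^2[x+1],\qquad d=[x-2]^2[x-1].$$

Let $R$ be the solution of degree $2$ for a single site of weight $2$:

$$\mathcal L'R:=[x+2]R(x-1)+\kappa[x-2]R(x+1)-(1+\kappa)[x]R(x)=0 .$$

For generic $\kappa$ it is nondegenerate and admissible, so $R(\pm2)\ne0$. Put

$$Z=[x+1][x][x-1],\qquad\tau=(1+\kappa)[x+2][x][x-2],$$

$$\mathcal L\xi=a\,\xi(x-1)+\kappa\,d\,\xi(x+1)-\tau\xi .$$

Then $\mathcal L(Z\eta)=Z\,[x+2][x-2]\,\mathcal L'\eta$. So $Q=ZR$ is a solution. It is inadmissible, since $Q(1)=0$.

Take $\xi_0\in\mathcal P_5$ with

$$\xi_0(-1)=\kappa[2][3],\qquad\xi_0(0)=-(1+\kappa),\qquad\xi_0(1)=[2][3].$$

Direct substitution shows that $\mathcal L\xi_0$ vanishes at $-1,0,1$, so it is divisible by $Z$. Since $R$ is nondegenerate and $R(\pm2)\ne0$, the map $\eta\mapsto[x+2][x-2]\mathcal L'\eta\bmod R$ on $\mathcal P_2$ is surjective. Hence there is $\xi=\xi_0+Z\eta$ such that $Q$ divides $\mathcal L\xi$.

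This $\xi$ is a tangent vector to $X$ at $Q$. Up to a nonzero constant, $\rho(Q)=Q(2)^2Q(1)$, and its derivative along $\xi$ is $Q(2)^2\xi(1)\ne0$. So $\rho\neq0$ in $\mathcal O$. By Theorems 1.2 and 3.1, $\tau$ is an eigenvalue in $V_{[5]}$.

b) Here $a=(u+1)^4(u^2+u-1)$ and $d=(u-1)^4(u^2-u-1)$. Expansion shows that (1.2) holds for

$$Q=u^2\big((u+1)^2-\kappa(u-1)^2\big),\qquad\tau=(u^2-1)^2\big((1+\kappa)(u^2-1)+(1-\kappa)u\big).$$

This solution is admissible at $\kappa=0$, and hence for generic $\kappa$.

c) Put $\varphi=a/d$. For $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$ respectively, put

$$r(t_1,t_2)=\frac{t_1-t_2+1}{t_1-t_2-1},\quad\partial=\frac{d}{dt};\qquad\qquad r(t_1,t_2)=\frac{q^2t_1-t_2}{t_1-q^2t_2},\quad\partial=t\frac d{dt}.$$

The Bethe equations are $\varphi(t_1)=\kappa\,r(t_1,t_2)$ and $\varphi(t_2)=\kappa\,r(t_2,t_1)$. The function $H=\partial_1\log r=-\partial_2\log r$ is symmetric. We exhibit an involution $t\mapsto t'$ and a nonconstant rational function $G$ such that

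$$\varphi(t)=r(t,t')\,G(t)^2,\qquad G(t')=G(t),\qquad\partial\log\varphi(t)=2H(t,t'). \tag{4.1}$$

For $\mathfrak{sl}_2$ take

$$t'=-\frac3{16t},\qquad G=\frac{(t+\frac34)(t-\frac14)}{(t-\frac34)(t+\frac14)}.$$

Then

$$r(t,t')=\frac{(t+\frac34)(t+\frac14)}{(t-\frac34)(t-\frac14)},\qquad G=\frac{t+t'+\frac12}{t+t'-\frac12},$$

which gives the first two identities. Both sides of the third identity equal $-4t^2/\big((t^2-\frac9{16})(t^2-\frac1{16})\big)$.

For $U_q(\mathfrak{sl}_2)$ put $\gamma=(q^2+q^{-2})/(q+q^{-1})$, so that $\gamma^2=-8$, and take

$$t'=\frac{\gamma t-1}{t-\gamma},\qquad G=\frac{(q^3t-1)(qt-1)}{(t-q^3)(t-q)}.$$

The involution exchanges the two zeros of $G$ and also its two poles, and it has a fixed point at which $G$ is finite and nonzero. So $G(t')=G(t)$. Moreover,

$$r(t,t')=\frac{(q^3t-1)(t-q)}{(t-q^3)(qt-1)},$$

which gives the first identity. Using $q^4+4q^2+1=0$, we find that both sides of the third identity equal

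$$\frac{(1-q^2)\,t\,\big(14q^2(1+q^2)t-8q^3(t^2+1)\big)}{(q^3t-1)(t-q^3)(qt-1)(t-q)}.$$

By (4.1), the pair $(t,t')$ solves the Bethe equations with $\kappa=G(t)^2$. For generic $t$ it is admissible and offdiagonal. The Jacobi matrix of the logarithms of the equations at this pair is $\left(\begin{smallmatrix}H&H\\H&H\end{smallmatrix}\right)$, so the solution is degenerate.

By Theorems 1.2 and 3.1, the spectrum in $V_{[2]}$ is not simple for generic $\kappa$. By continuity, it is not simple for any $\kappa$. On the other hand, all eigenspaces are lines, by claim d) of Theorem 1.2 and case 2) of Theorem 3.1. So $\mathcal T(u)$ is never diagonalizable. ∎

## References

[AGV] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of differentiable maps*, Vol. I, Birkhäuser, 1985.

[CLV] D. Chernyak, S. Leurent and D. Volin, *Completeness of Wronskian Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains*, arXiv:2004.02865.

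[CP1] V. Chari and A. Pressley, *Yangians and R-matrices*, L'Enseignement Math. **36** (1990), 267–302.

[CP2] V. Chari and A. Pressley, *Quantum affine algebras*, Commun. Math. Phys. **142** (1991), 261–283.

[GH] P. Griffiths and J. Harris, *Principles of algebraic geometry*, Wiley, 1978.

[H] C. Hagendorf, *Spin chains with dynamical lattice supersymmetry*, J. Stat. Phys. **150** (2013), 609–657.

[HNS] W. Hao, R. I. Nepomechie and A. J. Sommese, *Singular solutions, repeated roots and completeness for higher-spin chains*, J. Stat. Mech. (2014), P03024.

[KBI] V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum inverse scattering method and correlation functions*, Cambridge University Press, 1993.

[KMST] N. Kitanine, J. M. Maillet, N. A. Slavnov and V. Terras, *Dynamical correlation functions of the XXZ spin-1/2 chain*, hep-th/0407108, Appendix A.

[Ko] V. E. Korepin, *Calculation of norms of Bethe wave functions*, Commun. Math. Phys. **86** (1982), 391–418.

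[M] I. Mashanova-Golikova, *Simplicity of spectra for Bethe subalgebras in $Y(\mathfrak{gl}_2)$*, arXiv:1906.09049.

[MTV1] E. Mukhin, V. Tarasov and A. Varchenko, *Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum*, Commun. Math. Phys. **288** (2009), 1–42.

[MTV2] E. Mukhin, V. Tarasov and A. Varchenko, *Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$*, arXiv:1303.1578.

[RTV] R. Rimányi, V. Tarasov and A. Varchenko, *Trigonometric weight functions as K-theoretic stable envelope maps for the cotangent bundle of a flag variety*, arXiv:1411.0478.

[T1] V. O. Tarasov, *Irreducible monodromy matrices for the R-matrix of the XXZ-model and lattice local quantum Hamiltonians*, Theor. Math. Phys. **63** (1985), 440–454.

[T2] V. Tarasov, *On Bethe vectors in the XXZ model at roots of unity*, math/0306032.

[T3] V. Tarasov, *Completeness of the Bethe ansatz for the periodic isotropic Heisenberg model*, Rev. Math. Phys. **30** (2018).

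[TV] V. Tarasov and A. Varchenko, *Bases of Bethe vectors and difference equations with regular singular points*, q-alg/9504011.
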